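\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rem0}[thm0]{Remark}

\title{Rational plane curves and Galois covers by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo and Tokunaga showed that certain Galois covers of the plane, branched along an irreducible curve and two lines, exist exactly when the curve is rational. We give one elementary proof of both of their theorems. For existence, we write the cover by radicals from a parametrization of the curve. For non-existence, we use that a meridian commutes with the loops running parallel to the curve. The argument also removes the parity restriction in the dihedral case.
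\end{abstract}

\maketitle

\section*{Introduction}

Consider reduced plane curves $C_s$ depending on a parameter $s$ in the unit disk $\Delta$, and equisingular for $s\neq0$. Such a family gives epimorphisms $h_s:\pi_1(\PP^2\setminus C_0)\to\pi_1(\PP^2\setminus C_s)$, see \cite[p.~121]{dimca}. If a smooth curve degenerates to an irreducible nodal one, then $h_s$ is bijective, by the work of Fulton~\cite{fulton} and Deligne~\cite{deligne}. In contrast, Artal, Cogolludo and Tokunaga~\cite{ACT} found infinitely many families in which one new node on a component gives $h_s$ a kernel. They detect the kernel by Galois covers which appear when that component becomes rational.

Their curves have the form $C=L_1+L_2+D$, where $D$ is irreducible of degree $d$ with an ordinary point $P$ of multiplicity $d-k$, and $L_1,L_2$ are distinct lines through $P$. Each $L_i$ contains a point $P_i\neq P$ of $D$, subject to one of the following conditions.

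\begin{description}
\item[Type I] $k=2$, and each $P_i$ is either a smooth point of $D$ with tangent $L_i$, or a singular point of type $\mathbb A_{2r}$.
\medbreak
\item[Type II] $k\geq3$, and each $P_i$ is an inflection point of $D$ at which $L_i$ has contact of order $k$.
\end{description}

\medbreak
Write $D_{2n}$ for the dihedral group of order $2n$. The group $G(k)=H(k)\rtimes\ZZ/k\ZZ$, with $H(k)\cong(\ZZ/2\ZZ)^{k-1}$, is recalled in \S\ref{sec-covers}. Our purpose is to give a short proof of the next two statements, which are \cite[Theorems~1 and~2]{ACT}.

\begin{thm0}\label{thm1}
Let $C$ be of type I and let $n\geq3$. A $D_{2n}$-cover of $\PP^2$ branched at $2(L_1+L_2)+nD$ exists if and only if $D$ is rational.
\end{thm0}

\begin{thm0}\label{thm2}
Let $C$ be of type II. A $G(k)$-cover $S\to\PP^2$ branched at $k(L_1+L_2)+2D$, whose cyclic quotient $S/H(k)\to\PP^2$ is branched at $k(L_1+L_2)$, exists if and only if $D$ is rational.
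\end{thm0}

In \cite{ACT} the ``only if'' part of Theorem~\ref{thm1} is stated for odd $n$ only. The application to degenerations is the following.

\begin{cor0}\label{cor}
Let $C_s=L_{1,s}+L_{2,s}+D_s$, $s\in\Delta$, be a family as above of curves of type I, or of type II with fixed $k$. If $D_0$ is rational and $D_s$ is not, then $h_s$ is not injective.
\end{cor0}

The proofs in \cite{ACT} blow up $P$, pass to a cyclic cover between Hirzebruch surfaces, and compute the divisor classes of the components lying over $D$. The dihedral case then relies on Tokunaga's existence criteria (see \cite{tokunaga}), and the case of $G(k)$ on the versality of an action of that group. In each case one must also return to $\PP^2$ and control the branching along the exceptional curve.

None of these steps is needed here. Let $x$ be the quotient of the equations of $L_1$ and $L_2$. We show directly, for both groups at once, that the cover exists exactly when $x$ is a $k$-th power on $D$. One implication is the formula~\eqref{eq-phi}, and the other is the commutativity of the fundamental group of the torus~\eqref{eq-torus}.

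Let us indicate where the ideas come from. The role of the splitting of $D$ in the cyclic cover is due to \cite{tokunaga,ACT}. Our Lemma~\ref{lem-power} is a function-field form of part of \cite[Lemma~1.1]{ACT}; see \cite{shirane} for a general theory of splitting numbers. The functions in~\eqref{eq-phi} are explicit versions of those obtained from linear equivalence in \cite[Proposition~3.7]{ACT}. For $k=2$, similar quotients and the associated pencils appear in \cite{pencils}, which gives another route to dihedral quotients for curves of type~I. The centrality of a meridian near its curve is classical, and is used in the work on Zariski's problem by Abhyankar~\cite{abhyankar} and Nori~\cite{nori}. Loops pushed off a curve underlie the linking invariant of \cite{GM}, which is compared with splitting numbers in \cite{GS}. What we add is the combination of these ideas into a direct proof, which uses no result of those papers.

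\begin{rem0}
We never use that $P$ is ordinary. The proof also applies when $P_i$ is infinitely near to $P$, as in \cite[Remark~4]{ACT}. Indeed, the points $P_i$ enter only in Lemma~\ref{lem-power}, where one can read ``strict transform of $L_i$'' for $L_i$.
\end{rem0}

\section{Preliminaries}\label{sec-prel}

Let $D$ be any irreducible curve of degree $d$ with multiplicity $d-k$ at $P$, where $k\geq2$. Let $L_1\neq L_2$ be lines through $P$, and put $C=L_1+L_2+D$. Choose coordinates $[X:Y:Z]$ such that $L_1=\{X=0\}$, $L_2=\{Z=0\}$, and the line $Y=0$ avoids $D\cap(L_1\cup L_2)$. With $x=X/Z$ and $y=Y/Z$ we have
\[
U:=\PP^2\setminus C=(\CC^*\times\CC)\setminus D .
\]
Let $w:\pi_1(U)\to\pi_1(\CC^*\times\CC)=\ZZ$ be the winding number of $x$ about $0$.

A \emph{meridian} of a component of $C$ is the boundary of a small disk transversal to it at a smooth point of $C$, joined to the base point by a path. The meridians of one component are conjugate to each other. We write $\ell_1,\ell_2,m$ for meridians of $L_1,L_2,D$. Then $w(\ell_1)=1$ and $w(\ell_2)=-1$. Moreover $\ker w$ is the normal closure of $m$, as one sees by making a null-homotopy in $\CC^*\times\CC$ transversal to $D$.

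For a finite group $G$, a \emph{$G$-cover} $S\to\PP^2$ is the normalization of $\PP^2$ in a Galois extension of $\CC(x,y)$ with group $G$. It is \emph{branched at} $e_1L_1+e_2L_2+eD$ if it is unramified over $U$ and has ramification indices $e_1,e_2,e$ along $L_1,L_2,D$. These indices are the orders of the images of $\ell_1,\ell_2,m$ under the monodromy epimorphism $\pi_1(U)\to G$.

Let $\bar x,\bar y$ be the functions induced by $x,y$ on the normalization $\widetilde D$ of $D$. A general line through $P$ meets $D$ in $k$ other points, so $\bar x$ has degree~$k$.

\begin{lem}\label{lem-power}
Let $C$ be of type I or II. Then $D$ is rational if and only if $\bar x$ is a $k$-th power in $\CC(D)$.
\end{lem}

\begin{proof}
If $\bar x=t^k$, then $t:\widetilde D\to\PP^1$ has degree one. For the converse, note that $D$ has a single branch at $P_i$, which meets $L_i$ with multiplicity at least $k$. Since $\bar x$ has degree $k$, it has just one zero and one pole, both of order $k$. On $\PP^1$ such a function is a $k$-th power.
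\end{proof}

\section{The example of a cubic}\label{sec-example}

Both halves of the argument can be seen on the cubics of \cite[\S2]{ACT}. This section is only an illustration. Take for $L_1$ the line $x=0$ and for $L_2$ the line at infinity.

The nodal cubic $y^2=x(x-1)^2$ is parametrized by $(t^2,t^3-t)$. Consider
\[
\theta=\sqrt[n]{\frac{y-(t^3-t)}{y+(t^3-t)}},\qquad t=\sqrt x .
\]
A turn around the cubic multiplies $\theta$ by a primitive $n$-th root of unity, and a turn around $L_1$ inverts a suitable branch of $\theta$. So $\theta$ defines a $D_{2n}$-cover.

On a smooth cubic $y^2=x(x-a)(x-b)$ there is a closed loop lying over a simple loop of the $x$-plane that encloses $0$ and $a$ but not $b$. A parallel copy of it in $U$ has $w=1$ and commutes with a meridian of the cubic. If the cover existed, a reflection would commute with a rotation of order $n\geq3$.

\section{Some monomial Galois covers}\label{sec-covers}

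\subsection{The groups $G(k,n)$}\mbox{}

Let $n\geq2$, and put $\zeta=\exp(2\pi\sqrt{-1}/k)$ and $\omega=\exp(2\pi\sqrt{-1}/n)$. Indices $j$ are taken in $\ZZ/k\ZZ$. Let $G=G(k,n)$ be the group of the $kn^{k-1}$ substitutions
\[
z_j\mapsto a_jz_{j+i}\quad(j\in\ZZ/k\ZZ),\qquad\text{where }\ i\in\ZZ/k\ZZ,\quad a_j^n=1,\quad\prod_ja_j=1 .
\]
We call $i$ the \emph{shift}. The elements of shift $0$ form an abelian normal subgroup $H$, with $G/H\cong\ZZ/k\ZZ$. Let $\tau_j\in H$ multiply $z_j$ by $\omega$ and $z_{j+1}$ by $\omega^{-1}$, and fix the other variables. The $\tau_j$ have order $n$ and generate $H$. Conjugation by an element of shift $i$ takes $\tau_j$ to $\tau_{j+i}$. The $\tau_j$ are pairwise distinct unless $k=n=2$, and hence
\begin{equation}\label{eq-cent}
\text{$H$ is its own centralizer in $G$ if $(k,n)\neq(2,2)$.}
\end{equation}

For $k=2$ we have $G(2,n)=D_{2n}$, and $H$ is the group of rotations. For $n=2$ we obtain the groups $G(k)=G(k,2)$ and $H(k)=H$, in the matrix form given in \cite[\S3.2]{ACT}.

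\subsection{A sufficient condition}

\begin{prop}\label{prop-suf}
If $\bar x$ is a $k$-th power in $\CC(D)$, then there is a $G(k,n)$-cover $S\to\PP^2$ branched at $k(L_1+L_2)+nD$ such that $S/H\to\PP^2$ is branched at $k(L_1+L_2)$.
\end{prop}

\begin{proof}
A $k$-th root of $\bar x$ has degree one. So $D$ has a birational parametrization $t\mapsto(t^k,p(t)/q(t))$, with $p,q$ coprime non-zero polynomials. Regard $t$ and $y$ as independent variables and put
\begin{equation}\label{eq-phi}
g_j(t,y)=q(\zeta^jt)\,y-p(\zeta^jt),\qquad \varphi_j=\frac{g_j}{g_{j-1}} .
\end{equation}
Then $\varphi_j(\zeta t,y)=\varphi_{j+1}(t,y)$ and $\prod_j\varphi_j=1$. The equation $g_j(t,y)=0$ says precisely that $(t^k,y)$ is the point of $D$ with parameter $\zeta^jt$. In particular, no $g_j$ vanishes when $(t^k,y)\in U$.

At the base point of $U$ choose holomorphic germs
\[
t=\sqrt[k]{x},\qquad \theta_j=\sqrt[n]{\varphi_j(t,y)},\qquad\text{with }\prod_j\theta_j=1 .
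\]
They can be continued along every path in $U$. Continuation along a loop $\gamma$ has the form
\[
t\mapsto\zeta^{w(\gamma)}t,\qquad\theta_j\mapsto a_j\theta_{j+w(\gamma)},\qquad a_j^n=1,\quad\prod_ja_j=1 .
\]
Composing loops from right to left, we get a homomorphism $\rho:\pi_1(U)\to G$. Let us evaluate it on meridians.

A general point of $D$ has exactly one parameter. So at such a point, for a given branch of $t$, exactly one $g_j$ vanishes, and it has a simple zero as a function of $y$. Hence $\rho(m)=\tau_j$ for some $j$, and this element has order $n$.

Take the meridians $\ell_1,\ell_2$ in the line $y=0$, where
\[
\varphi_j(t,0)=p(\zeta^jt)/p(\zeta^{j-1}t).
\]
This function has neither a zero nor a pole at $t=0$ or $t=\infty$, so its $n$-th roots are single-valued in $t$ near both points. Therefore $\rho(\ell_i)^k=1$. As $\rho(\ell_i)$ has shift $\pm1$, its order is exactly $k$.

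The image of $\rho$ contains one $\tau_j$ and an element of shift $1$, so it is all of $G$. Thus continuation gives $kn^{k-1}$ distinct automorphisms of
\[
K=\CC(t,y,\theta_1,\dots,\theta_{k-1})
\]
over $\CC(x,y)$. Since $[K:\CC(x,y)]\leq kn^{k-1}$, the extension is Galois with group $G$. Let $S$ be the normalization of $\PP^2$ in $K$. Over $U$ it is obtained by extracting roots of nowhere vanishing regular functions, so it is unramified there. Its monodromy is $\rho$, so it is branched at $k(L_1+L_2)+nD$. Finally, $S/H$ is the cover $t^k=x$, which is branched at $k(L_1+L_2)$.
\end{proof}

\subsection{A necessary condition}

\begin{prop}\label{prop-nec}
Let $(k,n)\neq(2,2)$. Suppose that there is an epimorphism $\rho:\pi_1(U)\to G(k,n)$ with $\rho(m)\in H$ and $\rho(\ell_1)^k=1$. Then $\bar x$ is a $k$-th power in $\CC(D)$.
\end{prop}

\begin{proof}
The normal closure $N=\rho(\ker w)$ of $\rho(m)$ lies in $H$. The quotient $G/N$ is generated by $\rho(\ell_1)$, so it has order at most $k$. Hence $N=H$, and
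\begin{equation}\label{eq-wind}
\rho(\gamma)\in H\iff k\mid w(\gamma).
\end{equation}
Now $G$ acts on $H$ through the abelian group $G/H$. So an element commuting with $\rho(m)$ commutes with all conjugates of $\rho(m)$, hence with $N=H$. By~\eqref{eq-cent}, it lies in $H$. Together with~\eqref{eq-wind}, this shows:
\begin{equation}\label{eq-comm}
\text{if $\gamma\in\pi_1(U)$ commutes with a meridian of $D$, then $k\mid w(\gamma)$.}
\end{equation}

Let $f(x,y)=0$ be a reduced equation of $D$, and let $D^\circ$ be the set of affine points of $D$ where $x\,\partial f/\partial y\neq0$. It is the complement of a finite set in $\widetilde D$. Let $(x(u),y(u))$, $u\in S^1$, be any loop in $D^\circ$. By compactness, for small $\varepsilon>0$ each vertical disk of radius $\varepsilon$ centered on this loop meets $C$ only at its center, and does so transversally. We obtain a map
\begin{equation}\label{eq-torus}
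S^1\times S^1\to U,\qquad(u,v)\mapsto\bigl(x(u),\,y(u)+\varepsilon v\bigr).
\end{equation}
The two circles of the torus give commuting elements of $\pi_1(U)$, and the second is a meridian of $D$. By~\eqref{eq-comm}, the winding number of $x(u)$ is divisible by $k$.

Since this holds for every loop in $D^\circ$, the function $\bar x$ has a holomorphic $k$-th root on $D^\circ$. This root is meromorphic on $\widetilde D$ because its $k$-th power is, and so it belongs to $\CC(D)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Take $G=G(2,n)$ for Theorem~\ref{thm1} and $G=G(k,2)$ for Theorem~\ref{thm2}. In both cases $(k,n)\neq(2,2)$.

If $D$ is rational, Lemma~\ref{lem-power} and Proposition~\ref{prop-suf} give the required cover.

Conversely, let $\rho$ be the monodromy of a cover as in either statement. Then $\rho(\ell_1)$ has order $k$. Also $\rho(m)\in H$. In Theorem~\ref{thm1} this holds because $\rho(m)$ has order $n\geq3$, while reflections have order $2$. In Theorem~\ref{thm2} it holds because $S/H$ is unramified along $D$. By Proposition~\ref{prop-nec} and Lemma~\ref{lem-power}, the curve $D$ is rational.\qed

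\section{Consequences for fundamental groups}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
By equisingularity we may take $s$ small. Then $h_s$ is induced by the inclusion into $\PP^2\setminus C_s$ of the complement of a regular neighborhood of $C_0$. A small disk transversal to a component of $C_0$ meets $C_s$ once, transversally, in the corresponding component. So $h_s$ takes meridians of $L_{1,0}$ and $D_0$ to meridians of $L_{1,s}$ and $D_s$.

Let $\rho$ be the monodromy of the $G(k,3)$-cover that Lemma~\ref{lem-power} and Proposition~\ref{prop-suf} provide for $C_0$. If $h_s$ were injective, then $\rho\circ h_s^{-1}$ would satisfy the hypotheses of Proposition~\ref{prop-nec} for $C_s$, and $D_s$ would be rational.
\end{proof}

\begin{rem}
In the proof of Proposition~\ref{prop-suf} one may continue $\log x$ and the $\log g_j$ instead of the radicals. This gives a homomorphism $\pi_1(U)\to\ZZ^k\rtimes\ZZ$, where $\ZZ$ permutes the basis of $\ZZ^k$ cyclically. It is onto, because $m$ goes to a basis vector and $w(\ell_1)=1$. The target is the group $K_k$ of \cite[\S6]{ACT}, where this quotient is obtained by braid monodromy for nodal rational curves. It therefore exists for every curve of type I or II with $D$ rational, whatever its other singularities.
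\end{rem}

\end{document}
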